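\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sE}{\mathsf E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\title[KSBA semifans of K3 surfaces with an automorphism]{The KSBA semifan for K3 surfaces with a nonsymplectic automorphism of any order at least three}
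\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the normalized KSBA compactification of every moduli space of K3 surfaces with a nonsymplectic automorphism of order at least $3$ that fixes a curve of genus at least $2$. One rule gives the semifan at every cusp: it is the orthogonal complement of the type $E$ components of a root system attached to the cusp. We list all $18$ families and their $29$ cusps. We also describe the semifan without the genus assumption, for any finite group whose period domain is a ball and any invariant polarizing divisor made of fixed curves and $(-2)$-curves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
Alexeev, Engel and Han \cite{AEH} proved that the stable pair compactifications of moduli spaces of K3 surfaces with a nonsymplectic automorphism are semitoroidal. Their theorem does not say which semitoroidal compactification occurs. We answer this question for all orders $N\ge3$.

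Let $\sigma$ be an automorphism of order $N\ge 3$ of a K3 surface $X$ which multiplies the $2$-form by $\zeta_N=e^{2\pi i/N}$. It induces an isometry $\rho$ of the K3 lattice $L$. The pairs $(X,\sigma)$ with a given conjugacy class of $\rho$ form an irreducible \emph{family}, whose periods fill an open subset of a ball quotient $\D_\rho/\Gamma_\rho$. Let $T_\rho\subset L$ be the largest sublattice on which all eigenvalues of $\rho$ have order $N$. A cusp of the ball quotient is represented by a primitive invariant isotropic plane $J\subset T_\rho$. We put
\[
\Lambda=J^\perp/J\simeq \mathrm{II}_{1,17},\qquad \Lambda^{\prim}=(J^\perp\cap T_\rho)/J .
\]
To give a semitoroidal compactification is to give a \emph{semifan}: a $\Gamma_\rho$-compatible choice of primitive $\rho$-invariant sublattices $\fF_J\subset\Lambda^\prim$. The choice $\fF_J=0$ gives the toroidal compactification, and $\fF_J=\Lambda^\prim$ gives the Baily--Borel one.

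Consider the hypothesis
\begin{equation}\label{g2}\tag{$\exists g\ge2$}
\sigma\text{ fixes pointwise a curve $C$ of genus }g\ge2 .
\end{equation}
Contracting the curves orthogonal to $C$ produces a stable pair $(\overline X,\epsilon\overline C)$. By \cite{AEH}, the normalized KSBA compactification $\overline F_\rho^{\rm KSBA}$ of the space of these pairs is defined by a semifan, the \emph{KSBA semifan}.

The analogous semifans for involutions were computed by Alexeev and Engel \cite{AE22}. For $N\ge3$, Alexeev, Deopurkar and Han \cite[Theorems 1.1 and 1.2]{ADH} treated five families by constructing degenerations cusp by cusp. These are the four maximal families of order $3$ and the quadruple covers of $\PP^2$. For the hyperelliptic family with $N=4$ and $g=3$, Moon and Schaffler \cite{MS} described the compactification given by a different divisor, and Gallardo, Kerr and Schaffler \cite{GKS} showed that it is toroidal.

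\subsection*{Results}
Let $\Lambda_\rho\subset\Lambda$ be the orthogonal complement of the $\rho$-fixed vectors. It is negative definite and contains $\Lambda^\prim$, with equality if $N=3$. Let $\sE_J$ be the sum of the irreducible components of type $E_6$, $E_7$ or $E_8$ of the root system of $\Lambda_\rho$.

\begin{theorem}\label{thm:rule}
For every $N\ge3$, every family satisfying \eqref{g2}, and every cusp $J$, the KSBA semifan is
\[
\fF_J=\Lambda^\prim\cap\sE_J^\perp .
\]
The components of $\sE_J$ correspond bijectively to the irrational components of the Deligne--Mumford limit of $C$ at a very general toroidal boundary point over $J$. Every stable pair over $J$ has at most two irreducible components, and they are rational.
\end{theorem}

\begin{theorem}\label{thm:table}
Exactly $18$ families with $N\ge3$ satisfy \eqref{g2}. They have $29$ cusps in total, with semifans as in Table~\ref{tab}. Among the $17$ families that have a cusp, $\overline F_\rho^{\rm KSBA}$ is toroidal for exactly $7$.
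\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{ccllcl}
\toprule
$N$&$g$&family&weights&$\dim$&$(\sE_J;\,\fF_J)$ at the cusps\\
\midrule
3&5&$(0,2)^\dagger$&$\un1^{12}$&9&$(E_8^2;0)$\\
3&4&$(0,1)^\dagger$&&9&$(E_6^2;A_2^2)$, $(E_8E_6;A_2)$, $(E_8^2;0)$\\
3&4&$(1,2)$&$2\,\un1^{10}$&8&$(E_8E_6;0)$\\
3&3&$(1,1)^\dagger$&&8&$(E_6;A_2^4)$, $(E_8;A_2^3)$, $(E_6^2;A_2)$, $(E_8E_6;0)$\\
3&3&$(2,2)$&$2^2\,\un1^8$&7&$(E_8;A_2^2)$, $(E_6^2;0)$\\
3&3&$(3,3)$&$4\,\un1^8$&6&$(E_8;A_2)$\\
3&3&$(4,4)$&$\un5\,\un1^7$&5&$(E_8;0)$\\
3&2&$(2,1)^\dagger$&&7&$(0;A_2^6)$, $(E_6;A_2^3)$, $(E_8;A_2^2)$, $(E_6^2;0)$\\
3&2&$(3,2)$&$2^3\,\un1^6$&6&$(E_8;A_2)$, $(E_6;A_2^2)$\\
3&2&$(4,3)$&$4\,2\,\un1^6$&5&$(E_8;0)$, $(E_6;A_2)$\\
3&2&$(5,4)$&$\un5\,2\,\un1^5$&4&$(E_6;0)$\\
\midrule
4&3&$z^4=f_4{}^{\,\dagger}$&&6&$(E_7^2;A_1^2)$\\
4&3&$y^2=z^4+b_8$&$\un1^8$&5&$(E_7^2;0)$\\
4&2&$y^2=a_2z^4+b_6$&$1^2\,\un1^6$&5&$(E_7^2;0)$, $(E_7;A_1^4)$\\
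4&2&$y^2=s^2z^4+b_6$&$2\,\un1^6$&4&$(E_7;A_1^2)$\\
4&2&$y^2=s^2z^4+sb_5$&$\un3\,\un1^5$&3&$(E_7;0)$\\
\midrule
5&2&$y^2=sz^5+b_6$&$2\,\un3^6$&4&no cusps\\
6&2&$y^2=z^6+b_6$&$\un1^6$&3&$(E_8^2;0)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The lattice $\fF_J$ is the saturation of the one shown. A family of order $3$ is labelled by the numbers $(n,k)$ of isolated fixed points and of fixed curves. The equations and weights are explained in Section~\ref{sec:list}. The families marked $\dagger$ are those of \cite{ADH}.}\label{tab}
\end{table}

We deduce these results from a theorem which needs neither \eqref{g2} nor a cyclic group. Let a finite group $G\subset\Aut X$ act on $H^{2,0}(X)$ by a character $\chi$ of order $N\ge3$, with $(X,G)$ very general in its family. Call an effective divisor $R$ \emph{admissible} if it is $G$-invariant, big and nef, and each of its components is either a $(-2)$-curve or is fixed pointwise by a nontrivial element of $G$. Such a divisor again defines a semifan $\fF(R)$ by \cite[\S5]{AEH}.

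\begin{theorem}\label{thm:general}
Let $R$ be admissible and $J$ a cusp. Let $(X_0,R_0)$ be the central fiber of a $G$-equivariant divisor model with very general period over $J$; such models exist. Then $\fF_J(R)\otimes\Q$ is spanned by the projections to $\Lambda^\prim\otimes\Q$ of the curves in $X_0$ disjoint from $R_0$. The normalized KSBA compactification depends only on the support of $R$.
\end{theorem}

In this generality the semifan is read off from a single degenerate surface. We do not give a closed lattice formula for it, as we do under \eqref{g2}.

\subsection*{Strategy of the proof}
The lattice $\fF_J$ records the periods that the stable limit forgets. We detect these periods on one surface, by comparing the field of definition of the stable limit with the fields generated by the periods. This gives Theorem~\ref{thm:general}. The rigidity arguments for rational curves and for group actions used here are adapted from the proofs of recognizability in \cite{AE23} and \cite{AEH}.

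For Theorem~\ref{thm:rule} we run the equivariant minimal model program on the two rational components of $X_0$. It was observed in \cite{ADH}, for the degenerations constructed there, that del Pezzo surfaces supply the $E$ lattices, while orbits of exceptional curves supply the $A$ lattices and are lost in the stable limit. We prove that this always happens, with no need to construct the degenerations.

\subsection*{Organization}
Sections~\ref{sec:moduli} and~\ref{sec:kulikov} set up the compactifications and the degenerations. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, Theorem~\ref{thm:rule} in Section~\ref{sec:rule}, and Theorem~\ref{thm:table} in Section~\ref{sec:list}.

\subsection*{Conventions}
The ground field is $\CC$. A root is a vector of square $-2$, and root lattices are negative definite. A fixed curve is always fixed pointwise.

\section{Moduli of K3 surfaces with a group action}\label{sec:moduli}

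\subsection{Semitoroidal and KSBA compactifications}
Let $G$, $\chi$ and $R$ be as in Theorem~\ref{thm:general}, and write $\rho$ for the action of $G$ on $L$. A cusp $J$ has rank $2$, so cusps exist only for $N\in\{3,4,6\}$. We assume this until Section~\ref{sec:list}.

For a rational representation $M$ of $G$, let $M^\prim$ be the summand whose complexification is the sum of the $\chi$- and $\bar\chi$-eigenspaces. For a lattice we intersect with this summand. Thus $T_\rho=L^\prim$, and $S_\rho=T_\rho^\perp$ consists of algebraic classes on every member of the family.

Let $\Gamma$ be a subgroup of finite index in the arithmetic group of the family for which $R$ is defined over an open subset of $\D_\rho/\Gamma$. Take the closure of the locus of the pairs $(\overline X,\epsilon\overline R)$ in the KSBA moduli space, and let $\overline F^R$ be its normalization in the function field of $\D_\rho/\Gamma$.

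\begin{theorem}[{\cite[Theorem 3.26 and \S5]{AEH}}]
The space $\overline F^R$ is the semitoroidal compactification of $\D_\rho/\Gamma$ for a semifan $\fF=\fF(R)$.
\end{theorem}

We use this in the following form; see \cite[\S\S2.3, 3.3]{ADH}. Let $E\simeq\CC/\Z[\zeta_N]$ be the elliptic curve of the cusp $J$. The toroidal boundary divisor over $J$ is a finite quotient of a subvariety $\cA_J\subset\Hom(\Lambda,E)$, which is a coset of an abelian variety isogenous to $\Lambda^\prim\otimes_{\Z[\zeta_N]}E$. Each invariant subspace $M\subset\Lambda^\prim_\Q$ defines an abelian subvariety $A_M$. For $a\in\Lambda$, the map $\psi\mapsto\psi(a)$ is constant along $A_M$ exactly when $a\perp M$. The morphism from $\cA_J$ to the KSBA moduli space is the quotient by $A_{\fF_J}$ followed by a finite map.

\subsection{Very general periods}
Fix a countable algebraically closed field $\kk\subset\CC$ over which $E$, $\cA_J$ and this morphism are defined. We call $\psi\in\cA_J$ \emph{very general} if it lies on no proper subvariety defined over $\kk$. Fix such a $\psi$.

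Let $\kk_M\subset\CC$ be the algebraic closure of the field generated over $\kk$ by the image of $\psi$ in $\cA_J/A_M$. By the preceding paragraph, for $a\in\Lambda$ we have
\begin{equation}\label{eq:field}
\psi(a)\in E(\kk_M)\iff a\perp M .
\end{equation}
Moreover, $\kk_{\fF_J}$ is the smallest algebraically closed extension of $\kk$ in $\CC$ over which the stable pair attached to $\psi$ is defined.

\section{Degenerations and equivariant Kulikov surfaces}\label{sec:kulikov}

\subsection{Kulikov surfaces and their periods}
We refer to \cite[\S\S3--4]{AE23} for the background in this subsection and the next. Let $\cX^*\to B\setminus0$ be a projective family of triples $(X,G,R)$ over a punctured affine curve, with limit over the cusp $J$. We shrink $B$ when needed. After a finite base change there is a \emph{Kulikov model} $\cX\to B$: a smooth algebraic space with trivial canonical class and reduced normal crossing central fiber
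\[
X_0=V_0\cup\dots\cup V_m,\qquad D_j=V_{j-1}\cap V_j .
\]
The \emph{ends} $V_0$ and $V_m$ are rational. For $0<i<m$ the surface $V_i$ is ruled, with fiber class $f_i$ and disjoint sections $D_i,D_{i+1}$. The rulings identify all the $D_j$ with one genus one curve $D$, and $\Pic^0D\simeq E$. The two normal bundles of $D_j$ are dual to each other.

The union $\partial V_i$ of the double curves on $V_i$ is anticanonical. By adjunction, any other curve of negative square on $V_i$ is a $(-1)$-curve meeting $\partial V_i$ once, or a $(-2)$-curve disjoint from $\partial V_i$. Flopping such a curve gives another Kulikov model; for a $(-2)$-curve this requires that it not deform to the nearby fibers.

Put $H=\bigoplus_iH^2(V_i,\Z)$. Let $\xi_j\in H$ be the class of $D_j$ on $V_{j-1}$ minus its class on $V_j$, and let $\xi=\sum\xi_j$. Specialization gives an isometry
\[
\Lambda\simeq\{\xi_1,\dots,\xi_m\}^\perp/\langle\xi_1,\dots,\xi_m\rangle .
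\]
Define
\[
\Psi\colon H\to\Pic D,\qquad \Psi(a_0,\dots,a_m)=\sum_j\bigl(a_{j-1}|_{D_j}-a_j|_{D_j}\bigr).
\]
This is well defined, since a line bundle pulled back from the base of a ruling contributes zero. We have $\deg\Psi(a)=a\cdot\xi$ and $\Psi(f_i)=\Psi(\xi_j)=0$. The induced map $\psi\colon\Lambda\to E$ is the \emph{period} of $X_0$. It lies in $\cA_J$ and represents the limit of the family in the toroidal compactification.

\begin{lemma}\label{lem:roots}
If $\psi$ is very general, then every $(-2)$-curve $F\subset X_0$ defines a root in $S_\rho$.
\end{lemma}
\begin{proof}
The family is smooth near $F$, so $F$ defines a root $\delta\in J^\perp\subset H^2(X_t,\Z)$. Since $\Psi(F)=0$, equation \eqref{eq:field} with $M=\Lambda^\prim_\Q$ gives $\delta\perp\Lambda^\prim$. Hence $\delta=s+j$ with $s\in S_\rho\otimes\Q$ and $j\in J_\Q$.

Let $\omega_t$ generate the relative dualizing sheaf. Then $\omega_t\cdot j=\omega_t\cdot\delta$ tends to $\int_F\omega_0=0$. On the other hand, $j$ is the tube over a class in $H_1(D,\Q)$, and $\omega_t\cdot j$ tends to the integral of a nonzero holomorphic $1$-form over that class. So $j=0$.
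\end{proof}

\subsection{Divisor and stable models}\label{ss:types}
A \emph{divisor model} is a Kulikov model on which the closure $\cR$ of $R$ is relatively nef and contains no double curve. One exists after a base change. Multiples of $\cR$ contract it crepantly to the \emph{stable model} $(\overline\cX,\epsilon\overline\cR)$. The stable model is unique, so $G$ acts on it. We write $R_0=\cR|_{X_0}$. This curve is connected, because big and nef divisors are connected.

For a component $V$ of $X_0$, the divisor $R_V=\cR|_V$ is semiample. As $\sum R_V^2=R^2>0$, it is big for some $V$. There are three kinds of components.
\begin{enumerate}
\item[(0)] $R_V=0$, so that $V$ is disjoint from $R_0$.
\item[(1)] $R_V\ne0$ and $R_V^2=0$. By connectedness $R_V$ meets $\partial V$, so $R_V\cdot K_V<0$. Thus $\Supp R_V$ is a union of whole fibers of a $\PP^1$-fibration of $V$. If $V$ is not an end, this fibration is the ruling over $D$.
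\item[(2)] $R_V^2>0$. Then $V$ maps birationally onto a component $\overline V$ of the normalization of $\overline X_0$. Every component of the normalization arises in this way.
\end{enumerate}
In case (2), factor the map as $V\to W\to\overline V$, with $W$ the minimal resolution. Then $R_V$ is the pullback of a divisor $R_W$. The image $\partial W$ of $\partial V$ is smooth and anticanonical, and $V\to W$ is an iterated blow-up of points on the boundary. An \emph{exceptional class} of such a blow-up is the total transform of one of the exceptional curves. If $e$ is an exceptional class over $p\in\partial W$, then
\begin{equation}\label{eq:e}
\Psi(e)=\pm p .
\end{equation}
The curves contracted by $W\to\overline V$ are components of $\partial W$ or $(-2)$-curves disjoint from $\partial W$.

\subsection{Equivariant models}
The group $G$ acts on a Kulikov model only birationally in general. We call the model \emph{equivariant} if the action is regular. The next proof uses Shepherd-Barron's method \cite{SB} of making a divisor nef by flops.

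\begin{lemma}\label{lem:smooth}
Suppose that $\cX^*$ has a Kulikov model $\cX$ with $m$ even and very general period. Let $\cX'\to B$ be a projective extension of $\cX^*$ with a regular $G$-action, terminal singularities and trivial canonical class. Assume that all $G$-invariant divisors on $\cX'$ are $\Q$-Cartier. Then $\cX'$ is a Kulikov model.
\end{lemma}
\begin{proof}
Both models are terminal with trivial canonical class, so they are isomorphic in codimension one. Let $A'$ be an effective ample divisor on $\cX'$ without vertical components, and let $A$ be its strict transform on $\cX$.

Suppose that $A\cdot F<0$ for a curve $F\subset X_0$. Since each $A|_{V_i}$ is effective, $F$ has negative square on every component containing it. So $F$ is not a double curve, and it is a $(-1)$- or $(-2)$-curve. It does not deform to the nearby fibers, where $A$ is ample, so we can flop it. Such sequences of flops terminate \cite{SB,Kol89}, and we may assume that $A$ is nef. By the negativity lemma, $A$ and $A'$ have the same pullback to a common resolution. Hence $\cX\to\cX'$ is a small morphism.

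A curve $F$ contracted by this morphism has negative square on every component containing it, so it is again a $(-1)$- or $(-2)$-curve. In the second case Lemma~\ref{lem:roots} gives an algebraic root on $X_t$ orthogonal to an ample class, which is impossible.

No double curve is contracted, so $G$ preserves or reverses the chain of components of $X'_0$. The image of $V_j+V_{m-j}$ is therefore invariant, hence $\Q$-Cartier, and $F\cdot(V_j+V_{m-j})=0$. If $F$ is a $(-1)$-curve meeting $D_j$, its only nonzero degrees are $F\cdot V_j=-F\cdot V_{j-1}=\pm1$. This forces $m-j=j-1$, but $m$ is even. So nothing is contracted, and $\cX=\cX'$.
\end{proof}

\begin{corollary}\label{cor:exists}
Every very general $\psi\in\cA_J$ is the period of a projective equivariant divisor model with $m$ even.
\end{corollary}
\begin{proof}
Choose a family with limit $\psi$. After a base change it has a divisor model with $m$ even, since a double cover of the base doubles $m$. The stable model $\overline\cX$ has canonical singularities. Take an equivariant projective resolution of $\overline\cX$ extending $\cX^*$, and run the $G$-equivariant minimal model program over $\overline\cX$ \cite[\S2.2]{KM}. The outcome $\cX'\to\overline\cX$ is crepant and satisfies the hypotheses of Lemma~\ref{lem:smooth}. The pullback of $\overline\cR$ is nef. It contains no stratum of $X_0'$, because $(\overline\cX,\overline X_0+\epsilon\overline\cR)$ is log canonical.
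\end{proof}

On an equivariant model, let $G_0\subset G$ be the subgroup preserving every $V_i$. It has index at most $2$. Since $N\ge3$, the character $\chi$ is nontrivial on $G_0$, so $H^\prim$ is orthogonal to all $G_0$-invariant classes. These include the double curves and the $f_i$. It follows that
\[
H^\prim_\Q=\Lambda^\prim_\Q .
\]
The projection in Theorem~\ref{thm:general} is the orthogonal projection $H_\Q\to H^\prim_\Q$.

\section{The semifan of an admissible divisor}\label{sec:general}

Fix an equivariant divisor model with very general period $\psi$. Let $M\subset H^\prim_\Q$ be spanned by the projections of the curves on the $V_i$ that are disjoint from $R_0$.

\begin{theorem}\label{thm:span}
We have $\fF_J\otimes\Q=M$.
\end{theorem}

We prove the two inclusions in turn, after one lemma.

\begin{lemma}\label{lem:orth}
The space $M$ is orthogonal to each component of $R_0$. For each component $V$ of kind \textup{(2)}, it is also orthogonal to $H^2(W)\subset H^2(V)$.
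\end{lemma}
\begin{proof}
The set of curves disjoint from $R_0$ is $G$-stable, so each $z\in M$ is itself a rational combination of such curves. This proves the first claim. It also shows that the component $z_W$ of $z$ in $H^2(W,\Q)$ is a combination of curves contracted by $W\to\overline V$.

The pullback to $V$ of such a curve is either a $G_0$-invariant class or a $(-2)$-curve. In both cases it is orthogonal to $z$, in the second by Lemma~\ref{lem:roots}. The contracted curves span a negative definite space, so $z_W=0$.
\end{proof}

\subsection{The periods retained by the stable limit}
We show that $\fF_J\subset M$. Put $\kk'=\kk_{\fF_J}$. The stable limit is defined over $\kk'$, and hence so are all the triples $(W,\partial W,R_W)$.

Let $a=(a_V)\in H^\prim$ be orthogonal to $M$. Then $a$ is orthogonal to every curve disjoint from $R_0$. It is also orthogonal to the double curves, so each $\Psi(a_V)$ has degree zero. We claim that $\Psi(a_V)\in E(\kk')$ for each $V$.

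If $V$ is of kind (0), then $a_V=0$.

If $V$ is of kind (2), write $a_V$ as a class pulled back from $W$ plus a combination of exceptional classes. An exceptional class over a point outside $R_W$ is orthogonal to $a$, so it does not occur. By \eqref{eq:e}, $\Psi(a_V)$ is therefore computed from a divisor class on $W$ and from points of $R_W\cap\partial W$. All of these are defined over $\kk'$.

If $V$ is of kind (1), then $a_V$ is orthogonal to the general fiber, so it is a rational combination of components of fibers. It is also orthogonal to all components of the fibers not contained in $R_0$. By Zariski's lemma, its part in such a fiber is a multiple of the whole fiber. Hence $a_V$ is a rational combination of components of $R_V$, and a multiple of $\Psi(a_V)$ is supported on $R_0\cap\partial V$.

Now move along the chain from $V$ to the nearest component of kind (2). By connectedness of $R_0$, the components crossed on the way are of kind (1). Their rulings identify the finite sets $R_0\cap D_j$. So the marked curve $(D,R_0\cap\partial V)$ is isomorphic to a marked boundary curve of some $(W,R_W)$, and is defined over $\kk'$. This proves the claim.

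Thus $\psi(a)\in E(\kk')$, and $a\perp\fF_J$ by \eqref{eq:field}. Since $\Lambda^\prim$ is definite, we get $\fF_J\subset M$.

\subsection{Reconstruction of the stable limit}
We show that the stable limit is defined over $\kk_M$. This gives $\kk_{\fF_J}\subset\kk_M$. By \eqref{eq:field} it follows that $M\subset\fF_J\otimes\Q$, which completes the proof of Theorem~\ref{thm:span}.

\emph{Step 1: the double curve.} Let $h$ be a $G_0$-invariant ample class on $V_0$. Choose an origin $o\in D$ with $\Psi(h)\sim(h\cdot\xi)\,o$. This identifies $D$ with $E$, and so gives $D$ a $\kk_M$-structure.

Let $a\in H$ be orthogonal to $M$. After multiplying $a$ by a nonzero integer and subtracting a combination of $h$ and the $f_i$, we get a class orthogonal to all the $\xi_j$ and to $M$. So \eqref{eq:field} gives
\begin{equation}\label{eq:rational}
\Psi(a)\text{ is defined over $\kk_M$ for every $a\in H$ with }a\perp M .
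\end{equation}

\emph{Step 2: the surfaces $W$.} Let $V$ be of kind (2). Then $W$ is an iterated blow-up, at boundary points, of one of the following: $\PP^2$, $\F_0$ or $\F_2$ with a smooth anticanonical curve, or $\PP_D(\mathcal O\oplus\mathcal N)$ with its two standard sections. Each of these pairs is constructed from $D$ and one or two line bundles on it. Up to sign, these bundles are the values of $\Psi$ on the class of a line, on the fiber classes, or on the class of a section, respectively. The centers of the blow-ups are given by \eqref{eq:e}.

By Lemma~\ref{lem:orth} and \eqref{eq:rational}, the pair $(W,\partial W)$ is defined over $\kk_M$, compatibly with the structure on $D$.

\emph{Step 3: the points where rational curves cross the double locus.} Let $Q$ be a rational component of $R$, and $Q_0$ its limit. We claim that each point $p\in Q_0\cap D_j$ is defined over $\kk_M$.

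The curve $Q_0$ is the image of a limiting stable map $\nu\colon\mathsf T\to X_0$, where $\mathsf T$ is a tree of rational curves. A connected component $\Theta$ of $\nu^{-1}(D_j)$ maps to a point. Near that point the family has an equation $xy=t$. The function $x$ has no zeros on the part of $Q_t$ near $\Theta$, so its winding numbers along the boundary circles of that part add up to zero. In other words, the branches of $\mathsf T$ at $\Theta$ have the same total contact order with $D_j$ in $V_{j-1}$ as in $V_j$.

Choose $\Theta$ over $p$, and let $\beta$ be the closure of a connected component of $\mathsf T\setminus\Theta$. It meets $\Theta$ in one point, with some contact order $c>0$. All other contributions to $\Psi(\nu_*\beta)$ cancel by the balancing just proved. Thus $\Psi(\nu_*\beta)=\pm cp$. Since $\nu_*\beta$ is supported on $R_0$, the claim follows from Lemma~\ref{lem:orth} and \eqref{eq:rational}.

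\emph{Step 4: the rational curves.} Let $F\subset W$ be a curve which is the image of a component of $Q_0$, and let $p\in F\cap\partial W$. If $V\to W$ is an isomorphism over $p$, then $p$ is defined over $\kk_M$ by Step 3. Otherwise the exceptional classes over $p$ are supported on $R_0$, and the same conclusion follows from \eqref{eq:e}, Lemma~\ref{lem:orth} and \eqref{eq:rational}.

Suppose that $F$ is not defined over $\kk_M$. Spreading it out gives a smooth curve $U$ and a dominant morphism $U\times\PP^1\to W$ whose image meets $\partial W$ in a finite set. Pull back the $2$-form with logarithmic poles along $\partial W$. Its residues vanish, since every divisor over $\partial W$ is contracted. We get a nonzero regular $2$-form on $U\times\PP^1$, which is absurd.

So the part $R_W^{\rm rat}$ of $R_W$ coming from the rational components of $R$ is defined over $\kk_M$.

\emph{Step 5: the fixed curves.} The stabilizer $G_V$ of $V$ acts on $(W,\partial W,R_W^{\rm rat})$. The automorphism group scheme of this triple is locally of finite type over $\kk_M$. In the scheme of homomorphisms from $G_V$ to this group the conjugacy classes are open, because $H^1(G_V,\mathrm{Lie}\Aut)=0$. Each class therefore has a $\kk_M$-point. After changing the $\kk_M$-structure by an automorphism of the triple, we may assume that the action is defined over $\kk_M$.

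Each remaining component of $R_W$ is fixed by some $\gamma\in G_V$ with $\chi(\gamma)\neq1$. Such an element acts nontrivially on $W$, since it multiplies the logarithmic $2$-form by $\chi(\gamma)$. Its fixed curves are defined over $\kk_M$. Hence so are $(W,\partial W,R_W)$ and its contraction $\overline V$.

\emph{Step 6: the gluing.} The stable limit is determined by its normalization together with an involution of the normalized conductor \cite[Proposition 5.3]{Kol13}. The conductor is a disjoint union of genus one curves. The involution preserves the finite set cut out by $\overline R_0$, and this set meets every component because $\overline R_0$ is ample. There are finitely many such involutions, so all are defined over $\kk_M$. Thus the stable limit is defined over $\kk_M$. \qed

\subsection{Dependence on the divisor}

\begin{corollary}\label{cor:support}
Let $R$ and $R'$ be admissible, with $\Supp R\subset\Supp R'$. Then $\fF_J(R')\subset\fF_J(R)$ at every cusp. Hence, for a common group $\Gamma$, there is a morphism $\overline F^{R'}\to\overline F^R$, which is an isomorphism if the supports agree.
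\end{corollary}
\begin{proof}
Start from a model for $R'$ as in Corollary~\ref{cor:exists}, and run the $G$-equivariant $(K+\epsilon\cR)$-minimal model program over $B$. It consists of flops of curves contained in the limit of $R$. By Lemma~\ref{lem:smooth} it ends with an equivariant divisor model for $R$.

The curves disjoint from $R_0'$ are untouched and stay disjoint from the limit of $R$. Over a small disc, flops identify $H^2$ of the total spaces, compatibly with restriction to $X_t$ and to these curves. So their projections to $\Lambda_\Q^\prim$ do not change. Now apply Theorem~\ref{thm:span} to both models.
\end{proof}

Theorem~\ref{thm:span} and Corollaries~\ref{cor:exists} and~\ref{cor:support} together give Theorem~\ref{thm:general}.

\section{The semifan of a fixed curve of genus at least two}\label{sec:rule}

In this section $G=\langle\sigma\rangle$ satisfies \eqref{g2}, and $R=C$.

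\subsection{The limit of the fixed curve}

\begin{lemma}\label{lem:two}
In any divisor model over $J$, every component of kind \textup{(2)} is an end. Hence the stable limit has at most two components, and they are rational.
\end{lemma}
\begin{proof}
The automorphism $\sigma$ acts on $\overline X_0$ and fixes the ample divisor $\overline R_0$. So it preserves each $\overline V$ and acts on each $W$. Suppose that $V$ is of kind (2) and is not an end. The big divisor $R_V$ has a component dominating $D$. This curve is irrational and is not a double curve, so it survives in $\overline V$. Thus $\sigma$ acts trivially on the base of the ruling of $W$. Taking residues, we see that it multiplies the logarithmic $2$-form by $\pm1$. But the multiplier is $\zeta_N$.
\end{proof}

Now fix an equivariant divisor model with very general period. Some end is of kind (2) and is preserved by $\sigma$. Therefore $\sigma$ preserves all the $V_i$, and it multiplies the $1$-form of $D$ by $\zeta_N$.

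\begin{lemma}\label{lem:fixed}
The curve $R_0$ is reduced and nodal. Every irrational curve in $X_0$ fixed by a nontrivial power of $\sigma$ is a component of $R_0$ and lies on an end.
\end{lemma}
\begin{proof}
The surface $\cR$ is a component of the fixed locus of $\sigma$ on $\cX$, so it is smooth. Away from the double curves $\cX\to B$ is smooth, and so the fixed locus of any power of $\sigma$ is smooth over $B$ there. At a point of $\cR\cap D_j$, the action on the tangent line of $D_j$ is nontrivial. So $\cR$ is transversal to $D_j$, and $R_0$ has a node.

No nontrivial power of $\sigma$ acts trivially on $D$. Thus an irrational fixed curve is not a double curve and lies on an end. By smoothness over $B$, it is part of the limit of a fixed curve of $X_t$, which must be irrational too. By the Hodge index theorem, every curve on $X_t$ disjoint from $C$ is rational. So that fixed curve is $C$.
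\end{proof}

\subsection{Minimal models of the ends}
We will use the following observation several times.
\begin{enumerate}
\item[$(*)$] Let an integral subvariety of a weighted projective space, not contained in a coordinate hyperplane $\{z=0\}$, be preserved by $z\mapsto\zeta_Nz$. Then, without raising their degrees, the generators of its ideal can be chosen to involve $z$ only through $z^N$.
\end{enumerate}
Indeed, take generators that are eigenvectors and divide them by powers of $z$. In particular, if the ideal of such a subvariety of $\PP^n$ is generated in degrees less than $N$, then the subvariety is a cone.

The next lemma belongs to the classical theory of finite subgroups of the Cremona group; see \cite{DI}. We include a proof.

\begin{lemma}\label{lem:dp}
Let $\sigma$ act with order $N\in\{3,4,6\}$ on a $\sigma$-minimal rational surface $Y$, fixing a curve $F$ of genus $h\ge1$. Then $Y$ is a del Pezzo surface of invariant Picard rank one, and $F$ is its only fixed curve. With $d=K_Y^2$, we have
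\[
(N,d,h)\in\{(3,3,1),\ (3,1,2),\ (4,2,1),\ (6,1,1)\}.
\]
If $N=4$, then $H^2(Y,\Z)^\prim$ has rank $4$.
\end{lemma}
\begin{proof}
A minimal surface is either a conic bundle or a del Pezzo surface of invariant Picard rank one. In the first case $F$ dominates the base, so $\sigma$ acts with order $N$ on the general fiber. Its eigenvalues at the two fixed points of the fiber are distinct, while the normal eigenvalue is constant along $F$. Then $F$ is a section, which is impossible.

So $Y$ is del Pezzo, and $F\equiv-rK_Y$ with $r\ge1$ by adjunction. Being ample, $F$ is the only curve fixed by any nontrivial power of $\sigma$.

Suppose that $d\ge4$. In the anticanonical embedding, $F$ lies in at most one hyperplane. It also lies in an eigenspace, so $\sigma$ rescales a single coordinate. As $Y$ is cut out by quadrics, $(*)$ makes it a cone, a contradiction.

For $d=3,2,1$, the surface $Y$ is a hypersurface of degree $3,4,6$ in $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,2,3)$, respectively. Diagonalize $\sigma$. Its fixed locus is a union of coordinate subspaces, and $F$ is irrational, so $\sigma$ fixes a coordinate plane $\{z=0\}\supset F$. Thus it acts by multiplying $z$ by a primitive $N$-th root of unity. The equation involves $z$, because $Y$ is rational. By $(*)$ it involves $z^N$.

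If $z$ has weight greater than one, this forces $d=1$, $N=3$ and weight $2$. Then $F\in|-2K_Y|$, since $z$ is not a product of sections of $-K_Y$. So $h=2$.

If $z$ has weight one, then $F\in|-K_Y|$ and $h=1$. Also $N\le3,4,6$ for $d=3,2,1$, respectively. Let $n_j$ be the number of isolated fixed points of $\sigma^j$. The invariant cohomology of $Y$ has rank $3$, so the Lefschetz formula gives
\[
(12-d)+n_1+\dots+n_{N-1}=3N .
\]
For $N=3$ this forces $d=3$. For $N=4$ it reads $2n_1+n_2=d$, and $n_1\equiv n_2\pmod2$. Hence $d=2$, $n_1=0$ and $n_2=2$. In this case $\sigma^2$ has trace $0$ on $H^2(Y)$, which has rank $8$.
\end{proof}

We now choose $\sigma$-equivariant contractions $V_i\to Y_i$. For $0<i<m$, contract all components of fibers that miss $D_i$. Then $Y_i$ is a $\PP^1$-bundle, and $\sigma$ acts trivially on $H^2(Y_i)$. For an end $V$ we take a $\sigma$-minimal model $Y$. There are two cases.
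\begin{enumerate}
\item[(a)] $V$ contains an irrational component of $R_0$. Then $V$ is of kind (2), and we choose $V\to Y$ to factor through $W$. By Lemma~\ref{lem:dp} the irrational component is unique, and the complement of the invariant classes in $H^2(Y,\Z)$ is $K_Y^\perp=E_{9-d}$ with $d\le3$.
\item[(b)] $V$ contains no such component. By Lemma~\ref{lem:fixed}, no nontrivial power of $\sigma$ fixes an irrational curve on $Y$. Blanc \cite[Theorem 4]{Bla} proved that a minimal cyclic action of order $3$, $4$ or $6$ with this property occurs only on $\PP^2$, on $\F_n$, or, for $N=6$, on the del Pezzo surface of degree $6$.
\end{enumerate}
In case (b) we get $K_Y^2>0$ and $b_2(Y)\le4$. Also $H^2(Y)^\prim=0$: the action on $H^2(\F_n)$ has order at most $2$, and in degree $6$ the group acts through $W(A_2\oplus A_1)$, where no eigenvalue has order $6$.

Each map $V_i\to Y_i$ is an iterated blow-up of boundary points. The exceptional classes are mutually orthogonal of square $-1$, and $\sigma$ permutes them. Those over a fixed point are invariant, since the infinitely near centers follow the boundary. All the others are disjoint from $R_0$, which is fixed pointwise.

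Let a subscript $\sigma$ denote the complement of the invariant vectors. We obtain an orthogonal sum of even negative definite lattices
\begin{equation}\label{eq:decomp}
H_\sigma=H^2(Y_0,\Z)_\sigma\oplus H^2(Y_m,\Z)_\sigma\oplus\bigoplus_OA_{|O|-1},
\end{equation}
where $O$ runs over the orbits of exceptional classes.

\subsection{The root system at a cusp}
The $\xi_j$ are invariant, so $H_\sigma$ is a sublattice of finite index in $\Lambda_\rho$. The following was proved in \cite[\S6.2]{ADH} for the surfaces with an automorphism of order $3$ constructed there.

\begin{proposition}\label{prop:noglue}
Every root of $\Lambda_\rho$ lies in $H_\sigma$.
\end{proposition}
\begin{proof}
Let $\alpha\in\Lambda_\rho\setminus H_\sigma$. Lift it to $a\in H$, and write $a=b+\sum t_j\xi_j$ with $b\in H_\sigma\otimes\Q$ and $t_j\in\Q$. The differences $t_{i+1}-t_i=a\cdot f_i$ are integers. After changing the lift we may therefore assume that $a=b+t\xi$ with $0<t<1$. Note that $\alpha^2=b^2$.

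Put $d_i=K_{Y_i}^2>0$ for $i=0,m$. The class $\xi$ has components $-K_{Y_0}$ and $K_{Y_m}$ at the ends, and components of square zero on the other $Y_i$. Its coefficient on each exceptional class is $\pm1$, and is constant along orbits. Since $\xi^2=0$, there are $d_0+d_m$ exceptional classes.

The coefficients $c$ of $b$ along an orbit $O$ add up to zero. Up to a common sign they are congruent to $-t$ modulo $\Z$, so $(c+t)(c+t-1)\ge0$. Summing over $O$ gives $\sum c^2\ge|O|\,t(1-t)$. Writing $b_i$ for the component of $b$ in $H^2(Y_i,\Q)$, we get
\[
-\alpha^2\ \ge\ \sum_{i=0,m}\bigl(-b_i^2+d_i\,t(1-t)\bigr).
\]
Both terms on the right are positive. Up to sign, $b_i=y+tK_{Y_i}$ with $y$ integral, and $b_i\cdot K_{Y_i}=0$ gives $y\cdot K_{Y_i}=-td_i$. Hence
\[
-b_i^2+d_i\,t(1-t)=-y^2+td_i=-y\cdot(y+K_{Y_i}),
\]
which is an even integer. So $-\alpha^2\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
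By Proposition~\ref{prop:noglue}, each root of $\Lambda_\rho$ lies in one summand of \eqref{eq:decomp}. An end in case (b) contributes a summand of rank at most $3$. Therefore $\sE_J$ is the sum of the lattices $K_Y^\perp=E_{9-d}$ over the ends in case (a). By Lemmas~\ref{lem:fixed} and~\ref{lem:dp}, these ends correspond bijectively to the irrational components of the nodal curve $R_0$, and hence to those of its stable model.

The space $\Lambda^\prim_\Q$ is the orthogonal sum of $(\sE_J)^\prim_\Q$ and the spaces $(A_{|O|-1})_\Q^\prim$. The latter lie in $M$, since the non-invariant exceptional classes are disjoint from $R_0$. On the other hand, $M\perp\sE_J$ by Lemma~\ref{lem:orth}, because $H^2(Y)\subset H^2(W)$ in case (a). So $M=\Lambda_\Q^\prim\cap\sE_J^\perp$, and Theorem~\ref{thm:span} gives the formula. The last assertion is Lemma~\ref{lem:two}.
\end{proof}

Only the free orbits contribute to $M$. The proof thus gives the following recipe.

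\begin{corollary}\label{cor:recipe}
Consider the irrational components of the very general limit of $C$ over $J$.
\begin{enumerate}
\item For $N=3$, a component of genus $1$ contributes $E_6$ to $\sE_J$, and one of genus $2$ contributes $E_8$. The lattice $\fF_J$ is the saturation of a sum of copies of $A_2$.
\item For $N=4$, each component contributes $E_7$, and $E_7^\prim$ has rank $4$. The lattice $\fF_J$ is the saturation of a sum of copies of $A_3^\prim=A_1^2$.
\item For $N=6$, each component contributes $E_8$. If there are two components, then $\fF_J=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Only the last sentence needs comment. In that case there are $d_0+d_m=2$ exceptional classes, so no orbit is free.
\end{proof}

\section{The eighteen moduli spaces}\label{sec:list}

\subsection{The families}
By \cite[Table 2 and Proposition 4.2]{AS08}, eleven families of order $3$ satisfy \eqref{g2}. Three of them have $k=1$. In the other eight, the general member is an elliptic surface $y^2=x^3+p_{12}$, and the roots of $p_{12}$ have the multiplicities in the weights column of Table~\ref{tab}. Write $p_{12}=a^2b$ with $b$ squarefree. Rescaling $x$ and $y$ by $a$ gives the case $N=3$ of
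\begin{equation}\label{eq:normal}
y^2=az^N+b,\qquad C=\{z=0\}.
\end{equation}
Here $a$ and $b$ are binary forms in $(s,u)$, the form $b$ is squarefree of degree $2g+2$, and $\sigma$ rescales $z$.

The next list agrees with \cite{AS15} for $N=4$; all deformation classes were enumerated by computer in \cite{BH}. We derive it directly, since we need the equations.

\begin{proposition}
The families with $N\ge4$ satisfying \eqref{g2} are the seven in Table~\ref{tab}. There $f_4$ is a ternary quartic, and $a_i,b_i$ are binary forms of degree $i$.
\end{proposition}
\begin{proof}
Let $\phi\colon X\to\PP^g$ be given by $|C|$, and let $z$ be the coordinate vanishing on $C$. Since $\sigma$ fixes $C$ and acts with order $N$ on its normal bundle, it acts on $\PP^g$ by multiplying $z$ by a primitive $N$-th root of unity.

By \cite{SD}, $\phi$ is either birational or of degree $2$ onto a surface of minimal degree. If it is birational and $g\ge4$, the ideal of the image is generated in degrees at most $3$ \cite{SD}. By $(*)$ the image would be a cone, which is impossible. So in the birational case $g=3$, and $(*)$ gives $N=4$ and the equation $z^4=f_4$.

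A surface of minimal degree is $\PP^2$ or is cut out by quadrics. So in the second case $(*)$ shows that the image is the cone $\PP(1,1,g-1)$ over $\phi(C)$. The branch curve has weighted degree $2g+2$ and does not contain $\{z=0\}$. As $2N(g-1)>2g+2$, the equation has the form \eqref{eq:normal}, with $\deg a=2g+2-N(g-1)\ge0$. Thus
\[
(N,g,\deg a)\in\{(4,3,0),\ (4,2,2),\ (5,2,1),\ (6,2,0)\}.
\]

Conversely, these equations define K3 surfaces with ADE singularities. Away from the vertex $(0:0:1)$, the only singularities are $N$ freely permuted nodes for each simple root of $a$ that is also a root of $b$. These nodes can be smoothed with an equivariant simultaneous resolution, so they do not affect $\rho$.

The singularity type over the vertex varies only for $(N,g)=(4,2)$. It is $A_1$ if $a$ is squarefree, $A_5$ if $a=s^2$ and $s\nmid b$, and $A_9$ if $a=s^2$ and $s\mid b$. These give three different families, since $\sigma^2$ fixes $1$, $3$ and $5$ of the exceptional curves, respectively.
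\end{proof}

\subsection{Baily--Borel cusps and KSBA semifans}\label{ss:cusps}
In \eqref{eq:normal}, substitute $z=(b/a)^{1/N}z_1$ and $y=b^{1/2}y_1$. The equation becomes $y_1^2=z_1^N+1$, and in the chart $u=1$ the $2$-form becomes
\[
\frac{ds\wedge dz}{y}=\mathrm{const}\cdot\prod_p(s-p)^{-\mu_p}\,ds\wedge\frac{dz_1}{y_1},\qquad
\mu_p=\frac{\operatorname{ord}_pa}{N}+\Bigl(\frac12-\frac1N\Bigr)\operatorname{ord}_pb .
\]
The $\mu_p$ add up to $2$. Table~\ref{tab} lists them up to a common factor, with the roots of $b$ underlined. The periods of $X$ are thus the hypergeometric integrals of Deligne and Mostow \cite{DM}; compare \cite{DK}. Their period map is a local isomorphism, so $\D_\rho$ is the Deligne--Mostow ball. Its dimension is $\ell-3$, where $\ell$ is the number of distinct roots of $ab$.

For $N\ne5$, all our weights appear in \cite[Tables 2 and 3]{GKS}. By \cite[Theorem 1.1]{GKS}, the toroidal compactification of the Deligne--Mostow ball quotient is a quotient of the Hassett space $\overline M_{0,\mu+\epsilon}$ by a symmetric group. Its boundary divisors come from the splittings of the $\ell$ points into two sets of weight one. A general point of such a divisor is a union of two lines, carrying the two sets as distinct points.

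The Deligne--Mostow group and $\Gamma_\rho$ act on the ball as commensurable lattices, since both contain the monodromy of ordered configurations with finite index. Hence each splitting gives a cusp of $\D_\rho/\Gamma_\rho$, and every cusp arises in this way. Moreover, a very general period at the cusp is the limit of configurations tending to a general point of the corresponding divisor.

\begin{proof}[Proof of Theorem~\ref{thm:table}]
We have found $11+7$ families, and there are no cusps for $N=5$. Four families are not of the form \eqref{eq:normal}: the three with $N=3$ and $k=1$, and $z^4=f_4$. We take their cusps and semifans from \cite[Theorems 1.1 and 1.2]{ADH}. For the last one, $\sE_J=E_7^2$ follows from Corollary~\ref{cor:recipe} by comparing ranks.

In the other families, the pair $(X,\sigma)$ depends only on the divisors of $a$ and $b$. So it suffices to consider splittings up to permutations preserving these divisors. For $N=3$, in the order of the table, they are
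\begin{gather*}
\un1^6|\un1^6;\qquad \un1^6|2\,\un1^4;\qquad \un1^6|2^2\un1^2,\ \ 2\,\un1^4|2\,\un1^4;\qquad \un1^6|4\,\un1^2;\qquad \un1^6|\un5\,\un1;\\
\un1^6|2^3,\ \ 2\,\un1^4|2^2\un1^2;\qquad \un1^6|4\,2,\ \ 2\,\un1^4|4\,\un1^2;\qquad 2\,\un1^4|\un5\,\un1 .
\end{gather*}
For $N=4$ they are
\[
\un1^4|\un1^4;\qquad 1\,\un1^3|1\,\un1^3,\ \ \un1^4|1^2\un1^2;\qquad \un1^4|2\,\un1^2;\qquad \un1^4|\un3\,\un1 .
\]
For $N=6$ there is only $\un1^3|\un1^3$.

The limit of the curve $C\colon y^2=b$ is a double cover of the two lines. A line carrying $3$ or $4$ underlined points gives a component of genus $1$. A line carrying $6$ gives one of genus $2$, and a line carrying at most $2$ gives only rational components. Corollary~\ref{cor:recipe} now determines $\sE_J$. It also determines $\fF_J$, since $\Lambda^\prim$ has rank $2(\dim\D_\rho-1)$.

The results are those of Table~\ref{tab}. Within each family, different splittings give different lattices $\sE_J$, so they give different cusps. There are $22$ cusps for $N=3$, six for $N=4$ and one for $N=6$. The semifan vanishes at all cusps in exactly seven of the rows with $N\ne5$.
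\end{proof}

We close by applying Theorem~\ref{thm:general} to families that do not satisfy \eqref{g2}.

\begin{example}
Ten families of order $3$ have $k\ge2$ and no fixed curve of genus at least $2$. Their general members are again of the form $y^2=x^3+p_{12}$, where now $p_{12}$ has at most four simple roots \cite[Proposition 4.2]{AS08}. Let $R$ be the sum of the zero section and all reducible fibers. There are at least two such fibers, so $R$ is admissible. We claim that $\overline F^R$ is toroidal.

There is nothing to prove if $\dim\D_\rho\le1$. Otherwise the cusps are described by splittings, as in \S\ref{ss:cusps}. Degenerate the base to two lines accordingly, and resolve the equisingular ADE points of the Weierstrass family. This gives an equivariant Kulikov model whose central fiber consists of two rational elliptic surfaces glued along a smooth fiber.

Each half of the splitting contains a multiple root. So on each component $R_0$ is the sum of a $(-1)$-section and at least one whole fiber. It is nef, and it meets every curve. Hence $\fF_J(R)=0$ by Theorem~\ref{thm:general}.
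\end{example}

\begin{thebibliography}{Kol89}

\bibitem[ADH]{ADH} V.~Alexeev, A.~Deopurkar, C.~Han, \emph{Compactifications of moduli spaces of K3 surfaces with a higher-order nonsymplectic automorphism}, arXiv:2412.11256.

\bibitem[AE22]{AE22} V.~Alexeev, P.~Engel, \emph{Compactifications of moduli spaces of K3 surfaces with a nonsymplectic involution}, arXiv:2208.10383.

\bibitem[AE23]{AE23} V.~Alexeev, P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023), 727--789.

\bibitem[AEH]{AEH} V.~Alexeev, P.~Engel, C.~Han, \emph{Compact moduli of K3 surfaces with a nonsymplectic automorphism}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 144--163.

\bibitem[AS08]{AS08} M.~Artebani, A.~Sarti, \emph{Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. \textbf{342} (2008), 903--921.

\bibitem[AS15]{AS15} M.~Artebani, A.~Sarti, \emph{Symmetries of order four on K3 surfaces}, J. Math. Soc. Japan \textbf{67} (2015), 503--533.

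\bibitem[Bla]{Bla} J.~Blanc, \emph{Linearisation of finite Abelian subgroups of the Cremona group of the plane}, Groups Geom. Dyn. \textbf{3} (2009), 215--266.

\bibitem[BH]{BH} S.~Brandhorst, T.~Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma \textbf{11} (2023), e54.

\bibitem[DM]{DM} P.~Deligne, G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem[DI]{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem[DK]{DK} I.~Dolgachev, S.~Kond\=o, \emph{Moduli of K3 surfaces and complex ball quotients}, Progr. Math. \textbf{260}, Birkh\"auser, 2007, 43--100.

\bibitem[GKS]{GKS} P.~Gallardo, M.~Kerr, L.~Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. \textbf{381} (2021), 107632.

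\bibitem[Kol89]{Kol89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[MS]{MS} H.-B.~Moon, L.~Schaffler, \emph{KSBA compactification of the moduli space of K3 surfaces with purely non-symplectic automorphism of order four}, arXiv:1809.05182.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in: The birational geometry of degenerations, Progr. Math. \textbf{29}, Birkh\"auser, 1983, 135--171.

\end{thebibliography}
\end{document}
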